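\documentclass[onecolumn,eqsecnum,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Gravity/Fluid Correspondence for Bulk Gravity with $U(1)$ Gauge Field at Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravity/fluid correspondence for Einstein-Maxwell-Chern-Simons theory usually treats the external magnetic field as a small gradient. When the field is of order one, the dual fluid has fourteen independent non-equilibrium transport coefficients at first order. At finite density and with the anomaly, this set has been computed numerically. We express all fourteen through horizon data of the unperturbed black brane. The formulas hold for arbitrary magnetic field, chemical potential and Chern-Simons coupling, with full backreaction and any number of neutral scalars. In the entropy frame, the Hall conductivity, the shear-induced Hall conductivity and the Hall viscosity are $Ca$, $Ca^2/2$ and $Ca^3/3$, where $C$ is the anomaly coefficient and $a$ is the horizon value of the gauge potential along the field. Three universal identities among the transport coefficients follow. We also reduce the static susceptibilities to quadratures and recover the known weak-field coefficients.
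\end{abstract}

\maketitle

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} describes a strongly coupled plasma by a black brane. For slowly varying states it becomes the gravity/fluid correspondence \cite{BHMR}, which determines the constitutive relations of the plasma from the bulk equations. A bulk $U(1)$ gauge field gives the fluid a charge current, and a Chern-Simons term makes this current anomalous \cite{Erdmenger,Banerjee,Hur,SS}. Hu and Zhang \cite{HZ} review the resulting viscosity, the thermal and electrical conductivities, and the chiral magnetic and vortical coefficients. The expansion has also been carried to second order \cite{Megias}. In these works the magnetic field $B$ is a first-order quantity, so the coefficients are those of an isotropic fluid at $B=0$.

Hydrodynamics with $B$ of order one was formulated in \cite{HK} and extended to anomalous fluids by Ammon et al.~\cite{Ammon}. The latter found five static susceptibilities and fourteen independent non-equilibrium coefficients. They studied them on the charged magnetic brane \cite{DK} by solving the fluctuation equations numerically. Without the Chern-Simons term, horizon formulas are known for the shear viscosities \cite{Critelli}, for the neutral plasma \cite{GP}, and for bulk viscosities and conductivities \cite{Demircik}. Strong fields with the anomaly have also been studied in the probe limit \cite{BDL,LT}. To our knowledge, the complete set has not been obtained analytically when density, anomaly and backreaction are all present.

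In this paper we obtain it. The central result is for the six coefficients that couple the transverse electric field and the shear along the magnetic field. In the frame defined in Sec.~II they are
\begin{equation}\label{main}
\begin{aligned}
\sigma_\perp&=Z_+\sqrt{Y_+},&\qquad \gamma&=\sigma_\perp a,&\qquad \eta_\parallel&=Y_+^{3/2}+\sigma_\perp a^2,\\
\tilde\sigma&=Ca,& \tilde\gamma&=\tfrac12Ca^2,& \tilde\eta_\parallel&=\tfrac13Ca^3 .
\end{aligned}
\end{equation}
Here $Y_+$, $Z_+$ and $a$ are the horizon values of $g_{zz}$, of the gauge kinetic function and of $A_z$, with the field along $z$. The first row is dissipative, and the second row contains the Hall coefficients. The other eight coefficients are given in (\ref{tensor}) and (\ref{Q})--(\ref{scalar}), and the static susceptibilities in (\ref{M}). No fluctuation equation remains to be solved.

Several ideas are taken from earlier work. Pairing a slow perturbation with a static one in a conserved current follows \cite{Donos}. The use of the focusing equation follows \cite{EO,Demircik}. An anomalous Hall conductivity given by the horizon value of a gauge potential appeared in holographic Weyl semimetals \cite{LLS1}, where a Hall viscosity arises from the mixed gravitational anomaly \cite{LLS2}. In (\ref{main}) the $U(1)$ anomaly alone produces it.

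Sec.~II sets up the black brane and the fluid variables. Sec.~III derives the coefficients sector by sector and takes the weak-field limit. Sec.~IV contains the conclusion and discussion.

\section{Algorithm of gravity/fluid correspondence at finite magnetic field}

With $16\pi G=1$ and unit AdS radius, the action is
\begin{equation}\label{action}
I=\int d^5x\sqrt{-g}\left[R-\tfrac12|\partial\Phi|^2-V(\Phi)-\tfrac14Z(\Phi)F^2\right]+\frac C6\int A\wedge F\wedge F .
\end{equation}
The orientation is $dv\wedge dx\wedge dy\wedge dz\wedge dr$. The fields $\Phi$ are any number of neutral scalars with constant sources, $Z$ is positive, and $Z\to1$ at the boundary. The model of \cite{HZ} with $g=1$ has no scalars, $V=-12$, $Z=1$ and $|C|=8|\kappa_{cs}|$. We use the covariant current, so that
\begin{equation}\label{ward}
\nabla_\mu T^{\mu\nu}=F^{\nu\mu}J_\mu,\qquad \nabla_\mu J^\mu=C\,E\cdot B .
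\end{equation}

In ingoing coordinates the charged magnetic brane is
\begin{equation}\label{brane}
\begin{aligned}
ds^2&=-U\,dv^2+2\,dv\,dr+Y(dz+c\,dv)^2+X(dx^2+dy^2),\\
A&=A_v\,dv+A_z\,dz+Bx\,dy ,
\end{aligned}
\end{equation}
where $U,X,Y,c,A_v,A_z$ and $\Phi$ depend on $r$. At infinity $U,X,Y\sim r^2$, $c\to0$, $A_v\to\mu$ and $A_z\to0$. At the horizon $r=r_+$ we have $U=c=A_v=0$ and $U'=4\pi T$. A subscript $+$ denotes a horizon value, and
\begin{equation}
s=4\pi X_+\sqrt{Y_+},\qquad \sigma_+\equiv Z_+\sqrt{Y_+},\qquad a\equiv A_z(r_+).
\end{equation}
We take $T>0$ and $B>0$. We work at a generic point of a smooth branch of solutions, where the thermodynamic susceptibility matrices are invertible and homogeneous perturbations relax.

Let $l,m,n\in\{v,z\}$ and $\alpha,\beta\in\{v,z,r\}$. The matrix $\mathcal G^{mn}=g^{rr}g^{mn}-g^{rm}g^{rn}$ has entries $\mathcal G^{vv}=-1$, $\mathcal G^{vz}=c$ and $\mathcal G^{zz}=U/Y-c^2$. Define
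\begin{equation}
j^m=-\sqrt YXZ\,\mathcal G^{mn}A_n',\qquad \Pi^m{}_n=\sqrt YX^2\,\mathcal G^{ml}(g_{ln}/X)' .
\end{equation}
The Maxwell equations and the Einstein equations for $R^m{}_n-\delta^m_nR^x{}_x$ read
\begin{equation}\label{bg}
(j^v)'=-CBA_z',\qquad (j^z)'=CBA_v',\qquad (\Pi^m{}_n)'=\delta^m_n\,\frac{ZB^2\sqrt Y}{X}+j^mA_n' .
\end{equation}
At the horizon $j^z=\Pi^z{}_n=0$ and $\Pi^v{}_v=Ts$. At infinity $j^v$ is the charge density $\rho$. Since $g_{lm}\Pi^m{}_n$ is symmetric, we also have $\Pi^v{}_z=-\Pi^z{}_v$ there. Integrating (\ref{bg}) gives
\begin{equation}\label{first}
\begin{gathered}
j^v=\rho-CBA_z,\qquad j^z=CBA_v,\qquad \Pi^z{}_v=\tfrac12CBA_v^2,\\
\Pi^v{}_z=\rho A_z-\tfrac12CB(\mu^2+A_z^2),\qquad \Pi^v{}_v-\Pi^z{}_z=Ts+\rho A_v-CBA_vA_z .
\end{gathered}
\end{equation}
First integrals of this kind were used in \cite{DK}. We will need the horizon values
\begin{equation}\label{hor}
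\rho_+=\rho-CBa,\qquad \Pi_+=\rho a-\tfrac12CB(\mu^2+a^2)
\end{equation}
of $j^v$ and $\Pi^v{}_z$.

On the boundary, let $E_\mu=F_{\mu\nu}u^\nu$, $B^\mu=\frac12\epsilon^{\mu\nu\rho\sigma}u_\nu F_{\rho\sigma}=Bb^\mu$ and $\Omega^\mu=\epsilon^{\mu\nu\rho\sigma}u_\nu\partial_\rho u_\sigma$, with $\epsilon^{0123}=1$ in flat space. The projector transverse to $u$ and $b$ is $P^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu-b^\mu b^\nu$. We count $B=O(1)$ and $E=O(\partial)$.

In this counting the equilibrium generating functional contains the pressure and five first-order scalars, with coefficients $M_1,\dots,M_5$ \cite{HK,Ammon}. The scalars multiplying $M_1$, $M_3$ and $M_4$ are $B\cdot\partial(B^2/T^4)$, $B_\mu u^\nu\nabla_\nu u^\mu$ and $B\cdot E$. They are odd under time reversal combined with $A\to-A$, which is a symmetry of (\ref{action}). Hence $M_1=M_3=M_4=0$, and
\begin{equation}\label{W}
W=\int d^4x\sqrt{-g}\left[p(T,\mu,B)+M_5\,B\cdot\Omega+M_2\,\epsilon^{\mu\nu\rho\sigma}u_\mu B_\nu\nabla_\rho B_\sigma\right].
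\end{equation}
We split the constitutive relations as
\begin{equation}\label{split}
T^{\mu\nu}=T_W^{\mu\nu}+u^\mu q_A^\nu+u^\nu q_A^\mu+T_1^{\mu\nu},\qquad J^\mu=J_W^\mu+J_A^\mu+J_1^\mu .
\end{equation}
Both in and out of equilibrium, $T_W$ and $J_W$ are defined by varying $W$ with respect to $g_{\mu\nu}$ and $A_\mu$ at fixed $u^\mu/T$ and $(\mu-u\cdot A)/T$. The anomalous terms are
\begin{equation}\label{anom}
q_A^\mu=\tfrac12C\mu^2B^\mu+\tfrac13C\mu^3\Omega^\mu,\qquad J_A^\mu=C\mu B^\mu+\tfrac12C\mu^2\Omega^\mu .
\end{equation}
They agree with the boundary values of (\ref{first}). Neither the $W$ terms nor the anomalous terms produce entropy \cite{SS,HLR}.

The remainder vanishes in equilibrium. We choose the entropy frame, in which it carries no energy density, charge density or heat flux:
\begin{equation}\label{frame}
\begin{aligned}
J_1^\mu&=J_\parallel b^\mu+J_\perp^\mu,\\
T_1^{\mu\nu}&=\mu(u^\mu J_1^\nu+u^\nu J_1^\mu)+\delta P_\perp P^{\mu\nu}+\delta P_\parallel b^\mu b^\nu+b^\mu\tau^\nu+b^\nu\tau^\mu+\pi^{\mu\nu}.
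\end{aligned}
\end{equation}
Here $J_\perp$, $\tau$ and $\pi$ are transverse, and $\pi$ is traceless. This frame can be reached because a first-order shift $\delta u$ changes the heat flux by $Ts\,\delta u$, after which $\delta T$ and $\delta\mu$ adjust the two densities.

The remainder is linear in gradients that vanish in equilibrium. We use
\begin{equation}
\begin{gathered}
\E_\mu=E_\mu-(\delta_\mu^\nu+u_\mu u^\nu)\partial_\nu\mu-\mu\,u^\nu\nabla_\nu u_\mu,\qquad
N_\mu=P_\mu^\nu\,(u^\lambda\nabla_\lambda u_\nu+\partial_\nu\ln T),\\
\Sigma_\mu=2P_\mu^\nu b^\lambda\nabla_{(\nu}u_{\lambda)},\qquad
S_{\mu\nu}=2P_\mu^\rho P_\nu^\lambda\nabla_{(\rho}u_{\lambda)}-P_{\mu\nu}\theta_\perp,\\
\theta_\perp=P^{\mu\nu}\nabla_\mu u_\nu,\qquad \theta_\parallel=b^\mu b^\nu\nabla_\mu u_\nu .
\end{gathered}
\end{equation}
The three conservation laws in the scalar sector leave $\theta_\perp$, $\theta_\parallel$ and $\E_\parallel=b\cdot\E$ as independent scalars. The transverse momentum equation relates the three vectors $\E_\perp$, $\Sigma$ and $N$, and we use it to eliminate $N$. The local rate of entropy production, multiplied by $T$, is
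\begin{equation}\label{prod}
J_1\cdot\E-\tau\cdot\Sigma-\delta P_\perp\theta_\perp-\delta P_\parallel\theta_\parallel-\tfrac12\pi^{\mu\nu}S_{\mu\nu}.
\end{equation}
The coefficients depend only on the local state. They can therefore be read off from linear perturbations of (\ref{brane}) that are independent of $x$ and $y$. Rotations about $b$ separate these into tensor, vector and scalar sectors.

\section{Applications to bulk gravity with $U(1)$ gauge field and Chern-Simons term}

\subsection{The tensor sector}

A traceless perturbation of the metric on the $(x,y)$ plane preserves $dx\wedge dy$. Its two components therefore obey uncoupled massless scalar equations. For such a field the low-frequency response equals its horizon value \cite{IL}, which gives
\begin{equation}\label{tensor}
\pi^{\mu\nu}=-\eta_\perp S^{\mu\nu},\qquad \eta_\perp=\frac{s}{4\pi},\qquad \tilde\eta_\perp=0 .
\end{equation}
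Here $\tilde\eta_\perp$ is the transverse Hall viscosity. These two values are known \cite{Critelli,Ammon}.

\subsection{The bulk response in the vector sector}

We write transverse vectors as complex numbers $V=V_x+iV_y$, so that $b\times V=iV$. Since $B\neq0$, a shift of $x$ and $y$ sets $\delta A_x=\delta A_y=0$. The whole perturbation is then the replacement
\begin{equation}
dx^2+dy^2\ \to\ |dx+i\,dy+\psi_\alpha dx^\alpha|^2
\end{equation}
in (\ref{brane}). In this gauge the Chern-Simons term is unperturbed, and the transverse Maxwell equation follows from the Einstein equations by the Bianchi identity.

Let $\psi_{\alpha\beta}=\partial_\alpha\psi_\beta-\partial_\beta\psi_\alpha$ and $f_{\alpha\beta}=F_{\alpha\beta}$, and raise indices with the three-dimensional background metric. Kaluza-Klein reduction of $R$ gives the first term below. The other two follow from $F^2$ on writing $dx\wedge dy$ in the tilted frame:
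\begin{equation}
I_2=-\frac12\int d^5x\sqrt Y\left[\tfrac12X^2\bar\psi_{\alpha\beta}\psi^{\alpha\beta}+ZB^2\bar\psi_\alpha\psi^\alpha-iZBXf^{\alpha\beta}\bar\psi_\alpha\psi_\beta\right].
\end{equation}
The field equation is
\begin{equation}\label{proca}
\partial_\alpha\big(\sqrt YX^2\psi^{\alpha\beta}\big)=\sqrt YZB\big(B\psi^\beta-iXf^{\beta\alpha}\psi_\alpha\big).
\end{equation}
The boundary source is $h_m=\psi_m(\infty)$. Its conjugate is the transverse momentum current $T^m_\perp=T^m{}_x+iT^m{}_y$, given by
\begin{equation}
T^m_\perp=-\mathcal P^m(\infty)+\text{counterterms},\qquad \mathcal P^m=\sqrt YX^2\psi^{rm}.
\end{equation}
The counterterms contain $\psi$ either with no derivatives, through $F^2$, or with at least two. They do not affect the response at first order in derivatives.

For every constant vector $K=K^m\partial_m$, Eq.~(\ref{proca}) has the static solution
\begin{equation}\label{zero}
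\psi_K=\frac{K_\alpha dx^\alpha}{X}+\frac iB\,d(K^mA_m),\qquad \mathcal P^m[\psi_K]=\Pi^m{}_nK^n .
\end{equation}
Indeed, on substitution the $r$ component is an identity and the $m$ components are the last equation of (\ref{bg}). This solution is smooth on the future horizon, and its source is $(h_v,h_z)=(-K^v,K^z)$.

Now let $\psi\propto e^{ip_mx^m}$, with $p_m=(-\omega,k)$, be the regular solution with the same source. Let $L$ be a second real constant vector. The mass matrix in (\ref{proca}) is Hermitian, so the current
\begin{equation}
\mathcal W^\alpha=\sqrt YX^2\big(\bar\psi_{L\beta}\,\psi^{\alpha\beta}-\bar\psi_L^{\alpha\beta}\,\psi_\beta\big)
\end{equation}
is conserved: $\partial_r\mathcal W^r=-ip_m\mathcal W^m$. Its radial component is $\mathcal W^r=\psi_{Lm}\mathcal P^m-\Pi^m{}_nL^n\psi_m$.

At the horizon $\psi_{Lv}=0$, $\psi_{Lz}=Y_+L^z/X_+$ and $\Pi^z{}_n=0$. Put $H_n=\Pi^v{}_n(r_+)=(Ts,\Pi_+)$. Then
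\begin{equation}\label{h1}
\mathcal W^r(r_+)=\frac{Y_+L^z}{X_+}\mathcal P^z-H_nL^n\psi_v,\qquad \mathcal P^z(r_+)=\frac{X_+^2}{\sqrt{Y_+}}\,(-i\omega\psi_z-ik\psi_v).
\end{equation}
The $r$ component of (\ref{proca}), evaluated at the horizon, fixes $\psi_v$:
\begin{equation}\label{h2}
-ip_m\mathcal P^m=B\Delta\,\psi_v,\qquad \Delta\equiv\sigma_+B+i\rho_+\neq0 .
\end{equation}

At $p=0$ these equations give $\mathcal W^r=0$ everywhere for any regular solution. A regular static solution with zero source then has zero response as well, and so it vanishes. Thus $\psi=e^{ip\cdot x}[\psi_K+O(p)]$. Inserting this in (\ref{h1}) and (\ref{h2}), and omitting the phase, we find
\begin{equation}\label{Wh}
\mathcal W^r(r_+)=-i\omega\,L^lK^n\left[Y_+^{3/2}\delta_l^z\delta_n^z+\frac{H_lH_n}{B\Delta}\right]+O(p^2).
\end{equation}

We need $\mathcal W^m$ only at $p=0$. There the terms from the first part of (\ref{zero}) cancel, because $(g_{ln}/X)'$ is symmetric. What remains is
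\begin{equation}
\mathcal W^m=\frac iB\,L^lK^n\big(A_l'\,\Pi^m{}_n+A_n'\,\Pi^m{}_l\big).
\end{equation}
At infinity $\mathcal W^r=-\eta_{lm}L^l\,T^{m(1)}_\perp$, where $(1)$ marks the part of first order in $p$. Integrating the conservation law from the horizon to the boundary gives
\begin{equation}\label{R}
\begin{gathered}
T^{v(1)}_\perp=\mathcal R_{vn}K^n,\qquad T^{z(1)}_\perp=-\mathcal R_{zn}K^n,\\
\mathcal R_{ln}=-i\omega\left[Y_+^{3/2}\delta_l^z\delta_n^z+\frac{H_lH_n}{B\Delta}\right]+\frac{p_m}{B}\,I^m_{ln},\qquad
I^m_{ln}=\int_{r_+}^\infty\!\big(A_l'\Pi^m{}_n+A_n'\Pi^m{}_l\big)\,dr .
\end{gathered}
\end{equation}
The integrals converge, since $A_m'=O(r^{-3})$ and $\Pi^m{}_n$ grows at most logarithmically.

Only two of the six integrals are not total derivatives. Define
\begin{equation}\label{I12}
I_1=\int_{r_+}^\infty\!\big(A_v'\Pi^z{}_z+\tfrac12CBA_v^2A_z'\big)\,dr,\qquad I_2=\int_{r_+}^\infty\!A_z'\Pi^z{}_z\,dr .
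\end{equation}
Substitute (\ref{first}) and note that the product $A_vA_z$ vanishes at both ends of the range. This yields
\begin{equation}\label{Is}
\begin{aligned}
I^z_{vv}&=\tfrac13CB\mu^3,&\qquad I^v_{vv}&=2I_1+2Ts\mu+\rho\mu^2,\\
I^z_{vz}&=I_1,& I^v_{vz}&=I_2-Tsa-\tfrac12CB\mu^3,\\
I^z_{zz}&=2I_2,& I^v_{zz}&=CB\mu^2a-\rho a^2+\tfrac13CBa^3 .
\end{aligned}
\end{equation}
Equations (\ref{R}) and (\ref{Is}) are the retarded two-point functions of $T^m_\perp$ at first order in $\omega$ and $k$. They involve no choice of hydrodynamic frame.

\subsection{The transverse transport coefficients}

We now compute the same response in the fluid. A dot denotes $\partial_v$, and $u$ is the complex transverse velocity. The electric field is $E=-iBu$, so $u=O(\partial)$. To first order,
\begin{equation}\label{kin}
N=\dot h_v,\qquad \Sigma=\dot h_z,\qquad \Omega=i\partial_zh_v,\qquad u=\frac iB(\E_\perp+\mu N).
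\end{equation}

To obtain the current from (\ref{W}), we temporarily restore a transverse potential $\delta A$ and set $\hat h_m=h_m+i\partial_m\delta A/B$. The pressure is expanded with $\delta\ln T=\frac12|u+h_v|^2$, $\delta\mu=\mu\,\delta\ln T+{\rm Re}(\bar u\,\delta A)$ and $B^2=\frac12F^2+E^2$. In the $M_5$ and $M_2$ terms, $u$ and $\delta A$ first matter at second order in derivatives. These terms can thus be evaluated on the one-forms $-dv+h_{vi}dx^i$ and $dz+h_{zi}dx^i$. The quadratic Lagrangian is
\begin{equation}
\begin{aligned}
\mathcal L_2={}&\tfrac12(Ts+\mu\rho)|u+h_v|^2+\rho\,{\rm Re}(\bar u\,\delta A)+\tfrac12Bp_B\big(|\hat h_z|^2-|\hat h_v|^2+|u-i\,\delta\dot A/B|^2\big)\\
&+m_1\,{\rm Im}\big(\bar h_v\dot h_v-\bar h_z\partial_zh_v\big)+m_2\,{\rm Im}\big(\bar h_v\dot h_z-\bar h_z\partial_zh_z\big),
\end{aligned}
\end{equation}
where $p_B=\partial p/\partial B$, $m_1=BM_5$ and $m_2=-B^2M_2$.

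We vary this, set $\delta A=0$, and add (\ref{anom}) and (\ref{frame}). At zeroth order,
\begin{equation}
T^{v(0)}_\perp=(Ts+\mu\rho-Bp_B)h_v+\tfrac12CB\mu^2h_z,\qquad T^{z(0)}_\perp=Bp_Bh_z+\tfrac12CB\mu^2h_v .
\end{equation}
At first order,
\begin{equation}\label{hyd}
\begin{aligned}
T^{v(1)}_\perp&=(Ts+\mu\rho)u+\mu J_\perp+\tfrac i3C\mu^3\partial_zh_v+im_1(\partial_zh_z-2N)-im_2\Sigma,\\
T^{z(1)}_\perp&=\tfrac12CB\mu^2u+\tau+im_1\partial_zh_v+im_2(2\partial_zh_z-N),\\
J^x+iJ^y&=\rho u+ip_B(\partial_zh_z-N)+\tfrac i2C\mu^2\partial_zh_v+J_\perp .
\end{aligned}
\end{equation}
The momentum equation $\partial_mT^m_\perp=-iB(J^x+iJ^y)$, together with (\ref{kin}), becomes
\begin{equation}\label{mom}
J_\perp=\frac iB\big(TsN-\rho\,\E_\perp+\tfrac12CB\mu^2\Sigma\big).
\end{equation}

To compare with the bulk, define $e$ by
\begin{equation}\label{e}
TsN-\Pi_+\Sigma=-i\Delta\,e=(\rho_+-i\sigma_+B)\,e .
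\end{equation}
Then (\ref{R}) reads
\begin{equation}\label{bulk}
\begin{aligned}
T^{v(1)}_\perp&=\frac iB\big[Ts\,e+I^v_{vv}N-I^v_{vz}\Sigma+I^z_{vv}\partial_zh_v-I^z_{vz}\partial_zh_z\big],\\
T^{z(1)}_\perp&=-Y_+^{3/2}\Sigma-\frac iB\big[\Pi_+e+I^v_{vz}N-I^v_{zz}\Sigma+I^z_{vz}\partial_zh_v-I^z_{zz}\partial_zh_z\big].
\end{aligned}
\end{equation}
For static sources, (\ref{hyd}) and (\ref{bulk}) give four conditions. One of them confirms the coefficient $C\mu^3/3$. The other three are satisfied by $m_1=-I_1/B$ and $m_2=I_2/B$, that is,
\begin{equation}\label{M}
M_5=-\frac{I_1}{B^2},\qquad M_2=-\frac{I_2}{B^3}.
\end{equation}

With these values $I_1$ and $I_2$ also cancel from the time-dependent terms. This leaves
\begin{align}
(Ts+\mu\rho)u+\mu J_\perp&=\frac iB\big[Ts\,e+(2Ts\mu+\rho\mu^2)N+(Tsa+\tfrac12CB\mu^3)\Sigma\big],\label{mA}\\
\tfrac12CB\mu^2u+\tau&=-Y_+^{3/2}\Sigma+\frac iB\big[-\Pi_+e+(Tsa+\tfrac12CB\mu^3)N+I^v_{zz}\Sigma\big].\label{mB}
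\end{align}
Inserting (\ref{kin}) and (\ref{mom}) in (\ref{mA}) gives
\begin{equation}\label{eE}
e=\E_\perp-a\Sigma .
\end{equation}
Since $N$ and $\Sigma$ are arbitrary, (\ref{e}) shows that $\E_\perp$ and $\Sigma$ take all values. The matching therefore determines the constitutive relations uniquely.

By (\ref{kin}) and (\ref{eE}), Eq.~(\ref{mB}) becomes
\begin{equation}
\tau=-Y_+^{3/2}\Sigma+\frac iB\big[Tsa\,N-(\Pi_++\tfrac12CB\mu^2)e+(I^v_{zz}-\tfrac12CB\mu^2a)\Sigma\big].
\end{equation}
We eliminate $N$ from this equation and from (\ref{mom}) with (\ref{e}), and use (\ref{hor}) and (\ref{Is}). All explicit dependence on $\rho$, $\mu$ and $B$ cancels:
\begin{equation}
\begin{aligned}
J_\perp&=\sigma_+e-iC\big(a\,e+\tfrac12a^2\Sigma\big),\\
\tau&=-Y_+^{3/2}\Sigma+a\sigma_+e-iC\big(\tfrac12a^2e+\tfrac16a^3\Sigma\big).
\end{aligned}
\end{equation}
In vector notation this is
\begin{equation}\label{vector}
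\boxed{\begin{aligned}
J_\perp&=\sigma_\perp\E_\perp+\tilde\sigma\,\E_\perp\times b-\gamma\,\Sigma-\tilde\gamma\,\Sigma\times b,\\
\tau&=\gamma\,\E_\perp+\tilde\gamma\,\E_\perp\times b-\eta_\parallel\Sigma-\tilde\eta_\parallel\,\Sigma\times b,
\end{aligned}}
\end{equation}
with the coefficients stated in (\ref{main}).

The same $\gamma$ and $\tilde\gamma$ appear in both lines. This is the Onsager relation, which was not assumed in this sector. The contribution to (\ref{prod}) is $\sigma_+|\E_\perp-a\Sigma|^2+Y_+^{3/2}|\Sigma|^2$, which is non-negative. By (\ref{hor}), $\tilde\sigma=(\rho-\rho_+)/B$, so the Hall conductivity measures the charge held outside the horizon.

Eliminating the horizon data from (\ref{main}) gives, for $C\neq0$,
\begin{equation}\label{id}
\gamma=\frac{\sigma_\perp\tilde\sigma}{C},\qquad \tilde\gamma=\frac{\tilde\sigma^2}{2C},\qquad \tilde\eta_\parallel=\frac{\tilde\sigma^3}{3C^2}.
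\end{equation}
These identities hold for every $V$ and $Z$, and at every $T$, $\mu$ and $B$. When $Z=1$, as in \cite{HZ,Ammon}, there is a fourth one, which in our units reads
\begin{equation}\label{id4}
\eta_\parallel=\sigma_\perp^3+\frac{\sigma_\perp\tilde\sigma^2}{C^2}.
\end{equation}

The individual coefficients refer to the conventions (\ref{split}) and (\ref{frame}), which differ from those of \cite{Ammon}. The content of the identities does not depend on this choice. The $k$ dependence of $\mathcal R_{ln}$ measures $I_1$ and $I_2$, and the $\omega$ dependence of $\mathcal R_{vv}$ then measures $\sigma_+$ and $a$. Given the equation of state, these fix $\mathcal R_{vz}$ and ${\rm Re}\,\mathcal R_{zz}$. For $Z=1$ they fix ${\rm Im}\,\mathcal R_{zz}$ as well.

\subsection{The scalar sector}

Here we extend the focusing argument of \cite{EO,Demircik} to the anomalous case. The anomaly changes both the ideal flow and the electric field on the horizon.

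Regard $Y_+$, $\Phi_+$ and $a$ as functions of $(s,\rho,B)$. At leading order in gradients, the Bianchi identity for $F$ gives $u\cdot\partial B=-B\theta_\perp$ and $\nabla_\mu B^\mu=B_\mu u^\nu\nabla_\nu u^\mu$. With $\theta=\theta_\perp+\theta_\parallel$, Eqs.~(\ref{ward}) and (\ref{anom}) then give $u\cdot\partial\rho+\rho\theta=CB\E_\parallel$ and $u\cdot\partial s+s\theta=0$. On any function of state, $u\cdot\partial$ therefore acts as
\begin{equation}\label{D}
D=-\theta\,(s\partial_s+\rho\partial_\rho)-\theta_\perp B\partial_B+CB\,\E_\parallel\,\partial_\rho .
\end{equation}

Drive the fluid with small, slow, homogeneous pulses of $\delta g_{xx}=\delta g_{yy}$, $\delta g_{zz}$ and $\delta A_z$ on the boundary. These produce independent $\theta_\perp$, $\theta_\parallel$ and $\E_\parallel$. The $M_5$ and $M_2$ terms vanish identically on such flows. We compute the entropy gained between the initial and final equilibria in two ways. In the fluid, it is the time integral of (\ref{prod}) divided by $T$. In the bulk, it is the growth of the horizon area.

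Let $\xi$ be the horizon generator, with surface gravity $2\pi T$, expansion $\vartheta$ and shear $\varsigma$. The focusing equation is
\begin{equation}
\xi\cdot\partial\vartheta=2\pi T\vartheta-\tfrac13\vartheta^2-\varsigma^2-\tfrac12|\xi\cdot\partial\Phi|^2-\tfrac12Z|i_\xi F|^2 .
\end{equation}
Since $\vartheta$ vanishes at late times, it vanishes at first order in the amplitude. Integrating the second-order equation over time gives
\begin{equation}\label{area}
T\,\delta s=\frac{s}{4\pi}\int dv\,\big(2\varsigma^2+|\xi\cdot\partial\Phi|^2+Z_+|i_\xi F|^2\big).
\end{equation}

To leading order in gradients, the bulk is the brane (\ref{brane}) with the instantaneous parameters of the ideal flow. Its horizon has generator $u$, metric $X_+P_{\mu\nu}+Y_+b_\mu b_\nu$ and potential $A_\mu+\mu u_\mu+a\,b_\mu$, where $A_\mu$ is the boundary potential. The horizon stretches along $b$ at the rate $\theta_\parallel+\frac12D\ln Y_+$. Because $\vartheta=0$, each transverse rate is $-\frac12$ times this. The electric field of the horizon potential along $b$ is $e_\parallel=\E_\parallel-Da-a\theta_\parallel$. Hence the right side of (\ref{area}) is $\int dv\,\mathcal Q$, with
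\begin{equation}\label{Q}
\boxed{\mathcal Q=\frac{s}{4\pi}\left[3\big(\theta_\parallel+\tfrac12D\ln Y_+\big)^2+|D\Phi_+|^2+\frac{Z_+}{Y_+}\big(\E_\parallel-Da-a\theta_\parallel\big)^2\right].}
\end{equation}
As a check on $e_\parallel$, Eqs.~(\ref{hor}) and (\ref{D}) imply $D\rho_++\rho_+\theta=CBe_\parallel$. This is the Maxwell-Chern-Simons constraint on the horizon.

The pulses are arbitrary, so the quadratic form $J_\parallel\E_\parallel-\delta P_\perp\theta_\perp-\delta P_\parallel\theta_\parallel$ equals $\mathcal Q$. This fixes the symmetric part of the $3\times3$ matrix of coefficients. Both the theory and the brane are invariant under reversal of time, $y$ and $z$ combined with $A\to-A$. The three fluxes are even under this map and are conjugate to the three forces in (\ref{prod}). Onsager reciprocity then makes the matrix symmetric, and
\begin{equation}\label{scalar}
\delta P_\perp=-\frac12\frac{\partial\mathcal Q}{\partial\theta_\perp},\qquad
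\delta P_\parallel=-\frac12\frac{\partial\mathcal Q}{\partial\theta_\parallel},\qquad
J_\parallel=\frac12\frac{\partial\mathcal Q}{\partial\E_\parallel}.
\end{equation}
This gives the last six coefficients: three bulk viscosities, two expansion-induced conductivities and the longitudinal conductivity.

Without scalars, $Y_+$ and $a$ are homogeneous functions of scaling dimensions two and one. Then $\mathcal Q$ vanishes for an isotropic expansion with $\theta_\perp=2\theta_\parallel$ and $\E_\parallel=0$, and $T_1^{\mu\nu}$ is traceless. This is consistent with the two vanishing bulk viscosities reported in \cite{Ammon}.

\subsection{The weak-field limit and the Hall coefficients}

Consider the model of \cite{HZ} as $B\to0$. The brane has $X=Y=r^2$ and $U=r^2f$, with $f=1-2M/r^4+Q^2/r^6$. Its thermodynamic data are $\mu=\sqrt3Q/r_+^2$, $\rho=2\sqrt3Q$ and $Ts+\mu\rho=8M$. Since $a\to0$, our formulas become isotropic, with viscosity $r_+^3$ and $J_1=r_+\E$.

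At this order (\ref{mom}) reduces to $TsN=\rho\E$, so that $E-T\partial(\mu/T)=(8M/Ts)\,\E$. The Landau-frame current is $J-\rho q/8M$, where $q=q_A+\mu J_1$. Its first-order part is $\sigma_E[E-T\partial(\mu/T)]+\sigma_BB+\xi_V\Omega$, with
\begin{equation}
\sigma_E=\frac{\pi^2T^2r_+^7}{4M^2},\qquad \sigma_B=\frac{C\mu\,(3r_+^4+2M)}{8M},\qquad \xi_V=\frac{3CQ^2}{4M}.
\end{equation}
With $|C|=8|\kappa_{cs}|$ these are the coefficients of \cite{HZ}, up to sign conventions for $A$ and the orientation.

The Hall coefficients appear at the next order in $B$. Put $w=r_+^2/r^2$ and $\nu=\mu^2/3r_+^2$, so that $f=(1-w)(1+w-\nu w^2)$ and $A_v=\mu(1-w)$. The relations for $j^z$ and $\Pi^z{}_v$ in (\ref{first}) become
\begin{equation}
-r^3(fA_z'+cA_v')=CBA_v,\qquad r^5f^2(c/f)'=\tfrac12CBA_v^2 .
\end{equation}
Solving the first for $A_z'$ and integrating the term containing $c/f$ by parts, we obtain
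\begin{equation}
a\simeq\frac{CB\mu}{2r_+^2}\int_0^1dw\,\frac{1+(1-\frac32\nu)w+\frac12\nu w^2}{(1+w-\nu w^2)^2}.
\end{equation}
The numerator is linear in $\nu$, and equals $1+w$ at $\nu=0$ and $(1-w)^2$ at the extremal value $\nu=2$. The integral is therefore positive at all temperatures. It equals $\ln2$ at $\nu=0$.

The Hall coefficients are also nonzero at any $B$ when $C\neq0$ and $\mu$ is small and nonzero. To first order in $\mu$ we have $c=0$, and (\ref{first}) gives
\begin{equation}
\big(\sqrt YXZA_v'\big)'=\frac{C^2B^2\sqrt Y}{XZU}A_v,\qquad a=CB\int_{r_+}^\infty\frac{\sqrt Y\,A_v}{XZU}\,dr .
\end{equation}
Since $A_v(r_+)=0$, the first equation makes $A_v$ monotonic with the sign of $\mu$. Hence $a$ has the sign of $C\mu$.

\section{Conclusion and discussion}

We have determined the complete first-order constitutive relations of the fluid dual to (\ref{action}) in a magnetic field of arbitrary strength. The static part is given by (\ref{W}), (\ref{anom}) and (\ref{M}). The fourteen non-equilibrium coefficients are given by (\ref{main}), (\ref{tensor}) and (\ref{scalar}), and they obey the identities (\ref{id}). The coefficients of \cite{HZ} are the $B\to0$ limit of these results.

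For general $B$ the background is not known in closed form, so numerical values still require solving its ordinary differential equations. We have not made a numerical comparison with \cite{Ammon}. The frame-independent correlators (\ref{R}) are the natural quantities for such a comparison.

Our derivation assumes a two-derivative bulk theory with one gauge field and no charged condensate. With several gauge fields, only one transverse potential can be removed by a shift of coordinates, and (\ref{proca}) acquires further fields. It would be interesting to find the form of (\ref{id}) in that case, and in the presence of the mixed gauge-gravitational Chern-Simons term.

\end{document}
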